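\documentclass{elsarticle}

\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\DeclareMathOperator{\dom}{dom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eqd}{\triangleq}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\dive}{\mathord{\uparrow}}
\newcommand{\ADN}{\mathrm{ADN}}
\newcommand{\sem}{\langle \pi,\equiv_\pi\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Intensional Kleene and Rice Theorems\\ Relative to an Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldan, Ranzato and Zhang proved Kleene's second recursion theorem and Rice's theorem for
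abstract program semantics having the strong smn property and a fair universal program. We
prove a recursion theorem that assumes the strong smn property only, and whose fixed points can
be made to escape the domain of any partial fixed point free transformation computable from an
incomplete c.e.\ oracle. It contains their recursion theorem and both of their Rice theorems.
The same argument extends Terwijn's joint generalisation of Visser's ADN theorem and Arslanov's
completeness criterion to all precomplete numberings, which answers a question of Barendregt and
Terwijn. We show that an oracle is admissible for all abstract semantics exactly when it is
admissible for the concrete one. It is natural to expect that these are just the oracles
relative to which every total program transformation has a fixed point. We disprove this by
constructing a low d.c.e.\ counterexample. Hence, unlike Arslanov's criterion, the theorem does
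not extend beyond the first level of the difference hierarchy.
\end{abstract}

\begin{keyword}
Computability Theory\sep Rice's Theorem\sep Kleene's Second Recursion Theorem\sep
Precomplete Numbering\sep ADN Theorem\sep Program Analysis
\end{keyword}

\end{frontmatter}

\section{Introduction}

Rice's theorem and Kleene's second recursion theorem compare programs through the functions they
compute. Program analysis often compares them through other features, such as running time or
the invariants holding at a program point, and one may ask what remains of the two theorems in
that setting. A further gap is that the classical statements concern total computable analyses
and transformations, whereas an analyser may fail to terminate, toss coins, or consult an
oracle. We address these two issues together.

\paragraph*{State-of-the-Art}
Building on work of Asperti~\cite{Asp08} and of Moyen and Simonsen~\cite{MS19}, Baldan, Ranzato
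and Zhang~\cite{BRZ} introduced a general notion of abstract program semantics. They showed that
if such a semantics has the \emph{strong smn} property and is \emph{fair}, then every total
computable program transformation has a fixed point \cite[Theorem~4.1]{BRZ}, and no decidable set
separates two semantic classes \cite[Theorem~4.3]{BRZ}. By a separate argument, they obtained the
latter conclusion with fairness replaced by \emph{branching} and \emph{discharging} conditions
\cite[Theorem~4.10]{BRZ}.

A fair strong smn semantics induces a precomplete numbering (Lemma~\ref{le:tot} below), so any
improvement must also be measured against the theory of numberings. There, the recursion theorem
is due to Ershov~\cite{Ers}, and it has been strengthened in two directions. Visser's
anti diagonal normalisation (ADN) theorem~\cite{Vis80} deals with \emph{partial} computable fixed
point free transformations. Arslanov's completeness criterion~\cite{Ars81}, extended to
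precomplete numberings by Selivanov (see~\cite{Sel18,Ter24}), deals with \emph{total}
transformations computable from an incomplete c.e.\ oracle. Terwijn~\cite{Ter18} proved a joint
generalisation of the two for the standard numbering of the c.e.\ sets. Barendregt and Terwijn
\cite[Question~5.2]{BT19} asked whether it holds for every precomplete numbering. The question is
recorded as open in \cite{GT22,Ter24}, and we know of no later solution.

\paragraph*{Main Contributions}
We isolate a property of oracles, called \emph{evadability}, which makes no reference to an
abstract semantics, and we prove the following.
\begin{enumerate}[(1)]
\item Every strong smn semantics satisfies a recursion theorem in ADN form relative to every
evadable oracle (Theorem~\ref{th:main}). Fairness is not assumed. Incomplete c.e.\ oracles and
1-generic oracles are evadable.
\item Evadability is necessary as well, already for the concrete semantics, and it is equivalent
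to the ADN theorem for all precomplete numberings (Theorem~\ref{th:exact}). In particular, the
question of Barendregt and Terwijn has a positive answer.
\item A single Rice theorem, which covers verifiers that may diverge, contains both Rice theorems
of~\cite{BRZ}. It holds relative to every evadable oracle and relative to almost every oracle
(Theorem~\ref{th:rice}).
\item The best conceivable form of (1) would allow every oracle that computes no total fixed point
free function. This is false. For each undecidable c.e.\ set $C$, the ADN theorem fails, relative
to some low d.c.e.\ oracle, for a function with domain $C$ (Theorem~\ref{th:dichotomy}). By
contrast, Arslanov's criterion does hold for d.c.e.\ oracles~\cite{JLSS}.
\end{enumerate}

\paragraph*{Outline}
Section~\ref{se:basics} fixes the terminology. Section~\ref{se:evadable} introduces totalisers
and evadable oracles. Section~\ref{se:main} proves the recursion and Rice theorems, and
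Section~\ref{se:limits} constructs the counterexample. Section~\ref{se:related} compares our
arguments with earlier ones, and Section~\ref{se:conclusions} lists what remains open.

\section{Basic Notions}\label{se:basics}

We fix an acceptable numbering $\phi_a^{(n)}$ of the partial computable functions and omit the
arity when it is $1$. We write $\conv$ and $\dive$ for ``defined'' and ``undefined'', and $\simeq$
for equality of possibly undefined expressions. Let
\[
J(e)\eqd\phi_e(0),\qquad K\eqd\dom(J).
\]
By the smn theorem, every partial computable function has the form $J\circ k$ with $k$ total
computable. The classical recursion theorem is used in the following form: for every partial
computable $\theta$ there is an index $y$ of a total function $g$ such that
$J(g(\vec z))\simeq\theta(y,\vec z)$ for all $\vec z$. Thus we may use $g$ itself when specifying
$J(g(\vec z))$.

The $e$-th Turing functional is $\Psi_e$, and a computation halting within $s$ steps queries only
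numbers below $s$. A computably enumerable (c.e.) set $W$ comes with a computable increasing
sequence of finite approximations $W_s$. A set $A$ is \emph{incomplete} if $K\not\le_T A$,
\emph{low} if $A'\le_T K$, and \emph{d.c.e.}\ if it is a difference of two c.e.\ sets. It has
\emph{PA degree} if it computes a set that contains $J^{-1}(1)$ and is disjoint from $J^{-1}(0)$.
In that case it computes a separator for every pair of disjoint c.e.\ sets. See~\cite{Soa87} for
background.

A partial function $d$ is \emph{diagonally noncomputable} (DNC) if there is no $e$ such that $d(e)$
and $J(e)$ are both defined and equal. An oracle is \emph{DNC} if it computes a total DNC function.
The DNC oracles are exactly those that compute a total function without fixed points for the
standard numbering~\cite{JLSS}. We need one nontrivial result from the literature.

\begin{theorem}[{\bf Jockusch, Lerman, Soare and Solovay~\cite{JLSS}}]\label{th:jlss}
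An incomplete d.c.e.\ set is not DNC.
\end{theorem}

Following~\cite{BRZ}, an \emph{abstract semantics} is a pair $\sem$, where $\pi$ assigns an
arbitrary partial function $\pi_a^{(n)}:\N^n\to\N$ to each program $a$ and arity $n$, and
$\equiv_\pi$ is an equivalence relation on partial functions. From now on an arity $n\ge1$ is
fixed. We write $\pi_a$ for $\pi_a^{(n)}$, $a\sim_\pi b$ for $\pi_a\equiv_\pi\pi_b$, and $[a]$ for
the class of $a$. The \emph{section} of a program $p$ at $v$ is
\[
\pi_p[v]\eqd\lambda\vec y.\,\pi_p^{(n+1)}(v,\vec y).
\]
As in~\cite{BRZ}, composition is strict: if $v$ is an undefined expression, then $\pi_p[v]$ is the
nowhere defined function $\bot$.

\begin{definition}[{\bf Structural properties~\cite{BRZ}}]
At the arity $n$, the semantics $\sem$ is:
\begin{itemize}
\item \emph{strong smn} (\emph{ssmn}) if for each $m\ge1$ there is a total computable $\sigma$ with
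$\pi_{\sigma(p,b,\vec x)}\equiv_\pi\pi_p[\phi_b^{(m)}(\vec x)]$ for all $p,b\in\N$ and $\vec x\in\N^m$;
\item \emph{fair} if some program $u$ satisfies $\pi_u[a]\equiv_\pi\pi_a$ for all $a$;
\item \emph{branching} if there is a total computable $\mathit{br}$ such that, for $c_1\ne c_2$, the
section $\pi_{\mathit{br}(a,b,c_1,c_2)}[x]$ is equivalent to $\pi_a[x]$ if $x=c_1$, to $\pi_b[x]$ if
$x=c_2$, and to $\bot$ otherwise;
\item \emph{discharging} if there is a total computable $\mathit{dis}$ with
$\pi_{\mathit{dis}(a)}[x]\equiv_\pi\pi_a$ for all $a,x$.\qed
\end{itemize}
\end{definition}

The \emph{concrete semantics} $\langle\phi,=\rangle$ has all four properties. Next we recall some
notions on numberings, which we identify with their equivalence relations.

\begin{definition}[{\bf Precompleteness and the ADN property}]
Let $\sim$ be an equivalence relation on $\N$ and let $\psi$ be partial computable.
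\begin{itemize}
\item A total computable $f$ \emph{totalises} $\psi$ if $f(z)\sim\psi(z)$ for all $z\in\dom(\psi)$.
The relation $\sim$ is \emph{precomplete} if every such $\psi$ can be totalised.
\item A partial function $\delta$ is a \emph{diagonal} for $\sim$ if $\delta(x)\not\sim x$ for all
$x\in\dom(\delta)$. We say that $f$ totalises $\psi$ \emph{avoiding} $\delta$ if, in addition,
$\delta(f(z))\dive$ for all $z\notin\dom(\psi)$.
\item $\ADN(A,\sim)$ means that for every partial $A$-computable diagonal $\delta$, every partial
computable function can be totalised avoiding $\delta$.\qed
\end{itemize}
\end{definition}

Visser's theorem states that $\ADN(\varnothing,\sim)$ holds for every precomplete $\sim$.
Terwijn's theorem states that $\ADN(A,\sim)$ holds when $A$ is an incomplete c.e.\ set and $a\sim b$
means $\dom(\phi_a)=\dom(\phi_b)$.

\begin{definition}[{\bf Divisibility}]
An equivalence relation $\sim$ is \emph{divisible} if there are a total computable $\kappa$ and a
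partial computable $o$ such that $o(x)=v$ whenever $x\sim\kappa(v)$.\qed
\end{definition}

This restates the $\omega$-divisibility of Golov and Terwijn~\cite{GT22}. The equivalence of the
concrete semantics is divisible: let $\kappa(v)$ compute the constant $v$, and let
$o(x)\simeq\phi_x^{(n)}(\vec 0)$. Hence so is every finer relation, such as the one given by Asperti's
complexity cliques. Equality of domains is divisible too: let $\phi_{\kappa(v)}$ have domain $\{v\}$,
and let $o(x)$ be the first number enumerated in $\dom(\phi_x)$.

\section{Totalisers and Evadable Oracles}\label{se:evadable}

In this section we separate what is needed from the semantics from what is needed from the oracle.
From the semantics we need the following.

\begin{definition}[{\bf Totaliser}]
Let $\sim$ be an equivalence relation on $\N$ and let $c:\N\to\N$ be total. A \emph{totaliser for $c$}
is a total computable $t$ such that $t(e)\sim c(J(e))$ for all $e\in K$.\qed
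\end{definition}

Since $J$ is universal, $\sim$ is precomplete if and only if the identity has a totaliser.

\begin{lemma}\label{le:tot}
Let $\sem$ be ssmn. For every program $p$ there are total computable $c$ and $t$ such that
$\pi_{c(v)}\equiv_\pi\pi_p[v]$ and $\pi_{t(e)}\equiv_\pi\pi_p[J(e)]$ for all $v,e$. In particular, $t$ is a
totaliser for $c$. If $\sem$ is also fair, then $\sim_\pi$ is precomplete.
\end{lemma}
\begin{proof}
Let $b$ and $b'$ be indices of the identity and of $J$, and put $c(v)\eqd\sigma(p,b,v)$ and
$t(e)\eqd\sigma(p,b',e)$. If $p=u$ is a fair universal program, then $c(v)\sim_\pi v$, so $t$ is a
totaliser for the identity.
\end{proof}

From the oracle we need a computable copy of $J$ on whose divergent part it makes no prediction.

\begin{definition}[{\bf Evadable oracle}]
A total computable $g$ \emph{evades} a partial function $d$ if, for all $z$,
\[
J(g(z))\simeq J(z)\qquad\text{and}\qquad J(z)\dive\ \Rightarrow\ d(g(z))\dive.
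\]
An oracle $A$ is \emph{evadable} if every partial $A$-computable DNC function is evaded by some total
computable function.\qed
\end{definition}

\begin{theorem}[{\bf Evadability of c.e.\ oracles}]\label{th:ce}
Every incomplete c.e.\ set $A$ is evadable.
\end{theorem}
\begin{proof}
Let $d=\Psi^A$ be DNC. Put $d_s(e)\eqd v$ if $\Psi^{A_s}(e)$ halts within $s$ steps with output $v$ and
queries no element of $A_{s+1}\smallsetminus A_s$. Otherwise $d_s(e)$ is undefined. Whether $d_s(e)$ is
defined is decidable. Call $e$ \emph{settled at $s$} if $\Psi^{A_s}(e)$ halts within $s$ steps and queries
no element of $A\smallsetminus A_s$. This relation is $A$-decidable, and:
\begin{enumerate}[(a)]
\item $d(e)\conv$ if and only if $e$ is settled at some stage;
\item $e$ is settled at $s$ if and only if $d_{s'}(e)\conv$ for all $s'\ge s$, and in that case
$d_{s'}(e)=d(e)$ for all $s'\ge s$.
\end{enumerate}
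For the ``if'' part of (b), note that the computation at stage $s$ then persists from each stage to
the next.

By the recursion theorem there is a total computable $g$ such that, for $e=g(m,z)$, the value $J(e)$ is
given by the following \emph{search for $(m,z)$}. Find the least $s$ satisfying one of these mutually
exclusive conditions:
\begin{enumerate}[(1)]
\item $m\in K_s$ and $d_s(e)\conv$; in this case output $d_s(e)$;
\item $z\in K_s$ and $d_s(e)\dive$; in this case output $J(z)$.
\end{enumerate}
Let $E$ be the set of all $m$ for which there are $z$ and $s$ such that $g(m,z)$ is settled at $s$ and the
search for $(m,z)$ does not stop before $s$. The set $E$ is $A$-c.e.

We claim that $E\cap K=\varnothing$. Suppose that $z,s$ witness $m\in E$, that $m\in K$, and let $e=g(m,z)$.
By (b), condition (2) fails at all stages $\ge s$, while (1) eventually holds. The search therefore stops
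through (1) at a stage $\ge s$, so $J(e)=d(e)$. This is impossible, as $d$ is DNC.

Since $A$ is incomplete, the complement of $K$ is not $A$-c.e. Hence we can fix $m\notin K\cup E$. Let $z$
be arbitrary and let $e=g(m,z)$. If the search for $(m,z)$ stops, it does so through (2), so $z\in K$ and
$J(e)=J(z)$. If it does not stop, then $J(e)\dive$, and $e$ is never settled because $m\notin E$. By (a),
$d(e)\dive$. By (b), $d_s(e)\dive$ for infinitely many $s$, and since (2) never holds, $z\notin K$. Thus
$\lambda z.\,g(m,z)$ evades $d$.
\end{proof}

Recall that $G$ is \emph{1-generic relative to $B$} if, for every $B$-c.e.\ set $S$ of binary strings, some
initial segment of $G$ either belongs to $S$ or has no extension in $S$.

\begin{proposition}\label{pr:closure}
No DNC oracle is evadable. If $B$ is evadable, then so is every $A\le_T B$, and so is $B\oplus G$ for
every $G$ that is 1-generic relative to $B$.
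\end{proposition}
\begin{proof}
A total function cannot be evaded, and closure under $\le_T$ is immediate. Let $d=\Psi^{B\oplus G}$ be DNC.
The set of strings $\tau$ such that $\Psi^{B\oplus\tau}(e)$ and $J(e)$ are defined and equal for some $e$ is
$B$-c.e., and it contains no initial segment of $G$. So some initial segment $\tau_0$ of $G$ has no
extension in it. Let $d'(e)$ be the first value $\Psi^{B\oplus\tau}(e)$ found with $\tau$ extending $\tau_0$.
Then $d'$ is partial $B$-computable and DNC, and $\dom(d)\subseteq\dom(d')$. Any function evading $d'$
evades $d$.
\end{proof}

\section{The Recursion Theorem and Rice's Theorem}\label{se:main}

We first prove the recursion theorem, then show that its hypothesis on the oracle is exact, and
finally turn to Rice's theorem.

\subsection{The Recursion Theorem}

The following lemma transfers evadability to an arbitrary equivalence relation.

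\begin{lemma}\label{le:transfer}
Let $t$ be a totaliser for $c$ with respect to $\sim$, and let $A$ be evadable. Let $\delta$ be a partial
$A$-computable function with $x\not\sim c(\delta(x))$ for all $x\in\dom(\delta)$. For every partial
computable $h:\N^2\to\N$ there is a total computable $k$ such that $f\eqd t\circ k$ satisfies, for all $z$,
\[
J(k(z))\simeq h(f(z),z)\qquad\text{and}\qquad h(f(z),z)\dive\ \Rightarrow\ \delta(f(z))\dive.
\]
\end{lemma}
\begin{proof}
The function $d\eqd\delta\circ t$ is DNC, because $d(e)=J(e)$ would give
$t(e)\sim c(J(e))=c(\delta(t(e)))$. Let $g$ evade $d$. By the recursion theorem there is a total
computable $j$ with $J(j(z))\simeq h(t(g(j(z))),z)$. Put $k\eqd g\circ j$. Then
$J(k(z))\simeq J(j(z))\simeq h(f(z),z)$. If this value is undefined, then so is $d(g(j(z)))$, which is
$\delta(f(z))$.
\end{proof}

\begin{theorem}[{\bf Intensional Recursion Theorem with oracles}]\label{th:main}
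Let $\sem$ be an ssmn semantics, $p$ a program, and $A$ an evadable oracle, for instance an incomplete
c.e.\ set. Let $\delta$ be a partial $A$-computable function such that
$\pi_x\not\equiv_\pi\pi_p[\delta(x)]$ for all $x\in\dom(\delta)$. Then for every partial computable
$h:\N^2\to\N$ there is a total computable $f$ such that, for all $z$:
\begin{enumerate}[(i)]
\item $\pi_{f(z)}\equiv_\pi\pi_p[h(f(z),z)]$;
\item if $h(f(z),z)\dive$, then $\delta(f(z))\dive$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:transfer} to the functions $c$ and $t$ of Lemma~\ref{le:tot}. This gives (ii), and
$\pi_{f(z)}=\pi_{t(k(z))}\equiv_\pi\pi_p[J(k(z))]=\pi_p[h(f(z),z)]$.
\end{proof}

If $p$ is a fair universal program, the hypothesis says that $\delta$ is a diagonal for $\sim_\pi$, and (i)
says that $f(z)\sim_\pi h(f(z),z)$ whenever the right-hand side is defined. Theorem~4.1 of~\cite{BRZ} is
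the case where, moreover, $\delta$ is empty and $h$ is total and independent of $z$. Taking $h$ nowhere
defined shows instead that $\delta$ cannot be total, so every total $A$-computable transformation has a
fixed point.

The ssmn hypothesis is necessary, up to uniformity in $p$. Indeed, for $h(x,z)\simeq J(z)$, item (i)
provides the function $t$ of Lemma~\ref{le:tot}, from which the ssmn equations for $p$ follow. Nor can the
program $p$ be removed from the statement in the absence of fairness.

\begin{example}[{\bf Bounded outputs}]
Read each index as a pair $\langle k,i\rangle$, put
$\pi^{(n)}_{\langle k,i\rangle}(\vec x)\simeq\min(k,\phi_i^{(n)}(\vec x))$ for all arities, and let $\equiv_\pi$ be
equality. This semantics is ssmn, branching and discharging: apply the usual smn theorem to the second
component and keep the first, taking the larger of the two bounds in the case of branching. However, the
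transformation sending $\langle k,i\rangle$ to $\langle k+1,i'\rangle$, where $i'$ computes the constant $k+1$,
has no fixed point.\qed
\end{example}

\subsection{The Exact Condition on the Oracle}

\begin{theorem}[{\bf Admissible oracles}]\label{th:exact}
For every oracle $A$, the following are equivalent.
\begin{enumerate}[(1)]
\item $A$ is evadable.
\item The conclusion of Theorem~\ref{th:main} holds for all ssmn semantics and all $p$, $\delta$, $h$ as in
its statement.
\item $\ADN(A,\sim)$ holds for every precomplete $\sim$.
\item $\ADN(A,\sim)$ holds for some divisible $\sim$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ is Theorem~\ref{th:main}. For $(1\Rightarrow3)$, apply Lemma~\ref{le:transfer} with $c$ the
identity and $h(x,z)\simeq\psi(z)$. When $\psi(z)\conv$ we get $f(z)=t(k(z))\sim J(k(z))=\psi(z)$, and
otherwise $\delta(f(z))\dive$. Each of (2) and (3) implies (4), because the concrete semantics is fair and
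ssmn and its equivalence is precomplete and divisible.

$(4\Rightarrow1)$. Let $\kappa$ and $o$ witness divisibility, and write $o=J\circ k$ with $k$ total
computable. Let $d$ be a partial $A$-computable DNC function. Define $d^+(e)$ by running $d(e)$ and $J(e)$
in parallel and returning $d(e)$ or $J(e)+1$, according to which halts first. Then $d^+$ is partial
$A$-computable and DNC, with domain $\dom(d)\cup K$.

The function $\delta\eqd\kappa\circ d^+\circ k$ is a diagonal for $\sim$, since $x\sim\delta(x)$ would give
$J(k(x))=o(x)=d^+(k(x))$. Let $f$ totalise $\kappa\circ J$ avoiding $\delta$, and put $g\eqd k\circ f$. If
$J(z)\conv$, then $f(z)\sim\kappa(J(z))$, so $J(g(z))=o(f(z))=J(z)$. If $J(z)\dive$, then $d^+(g(z))\dive$,
so $J(g(z))$ and $d(g(z))$ are both undefined. Hence $g$ evades $d$.
\end{proof}

\begin{corollary}[{\bf Question 5.2 of~\cite{BT19}}]\label{co:bt}
If $A$ is an incomplete c.e.\ set, then $\ADN(A,\sim)$ holds for every precomplete $\sim$. If $\sim$ is
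precomplete and divisible, then a c.e.\ set $A$ satisfies $\ADN(A,\sim)$ if and only if it is incomplete.
\end{corollary}
\begin{proof}
Use Theorems~\ref{th:ce} and~\ref{th:exact}. A complete set is DNC, so it is not evadable by
Proposition~\ref{pr:closure}.
\end{proof}

\subsection{An Application to Program Verifiers}

Call two programs $a_0,a_1$ \emph{joinable} if there are $p,v_0,v_1$ with $\pi_p[v_i]\equiv_\pi\pi_{a_i}$ for
$i=0,1$. In a fair semantics all pairs are joinable, with $p=u$ and $v_i=a_i$. The same is true in a
branching and discharging semantics, with $p=\mathit{br}(\mathit{dis}(a_0),\mathit{dis}(a_1),0,1)$ and
$v_i=i$. If $a_0,a_1$ are joinable in an ssmn semantics, choose $b$ with
$\phi_b(e)\simeq v_{\min(J(e),1)}$. Then $t(e)\eqd\sigma(p,b,e)$ satisfies
\begin{equation}\label{eq:switch}
J(e)=i\in\{0,1\}\ \Rightarrow\ t(e)\sim_\pi a_i,\qquad\quad J(e)\dive\ \Rightarrow\ \pi_{t(e)}\equiv_\pi\bot.
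\end{equation}
A \emph{sound verifier} for $(a_0,a_1)$ is a partial function $V:\N\to\{0,1\}$ such that $V(x)=i$ whenever
$x\sim_\pi a_i$ and $V(x)\conv$. Its answers on other programs are unconstrained.

\begin{theorem}[{\bf Rice for partial verifiers}]\label{th:rice}
There is a class $\mathcal M$ of oracles, which has Lebesgue measure one and contains all evadable oracles,
with the following property. Let $a_0,a_1$ be joinable in an ssmn semantics, and let $V$ be a sound verifier
for $(a_0,a_1)$ that is partial computable in some $A\in\mathcal M$. Then for all disjoint c.e.\ sets $C_0,C_1$
there is a total computable $f$ such that:
\begin{enumerate}[(i)]
\item $f(z)\sim_\pi a_i$ for $z\in C_i$;
\item $\pi_{f(z)}\equiv_\pi\bot$ and $V(f(z))\dive$ for $z\notin C_0\cup C_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal M$ consist of the oracles $A$ such that, for every $\{0,1\}$-valued partial $A$-computable DNC
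function $d$ and all disjoint c.e.\ sets $C_0,C_1$, some total computable $g$ satisfies
\begin{equation}\label{eq:two}
z\in C_i\Rightarrow J(g(z))=i,\qquad
z\notin C_0\cup C_1\Rightarrow J(g(z))\dive\text{ and }d(g(z))\dive.
\end{equation}
Given $V$, take $t$ as in \eqref{eq:switch}. By soundness, $d(e)\simeq1-V(t(e))$ is DNC, and $f\eqd t\circ g$
satisfies (i) and (ii).

If $A$ is evadable, let $g_0$ evade $d$, and let $k$ be total computable with $J(k(z))=i$ on $C_i$ and
$J(k(z))\dive$ elsewhere. Then $g_0\circ k$ satisfies \eqref{eq:two}, so $A\in\mathcal M$.

It remains to compute the measure $\mu$ of $\mathcal M$. Fix a functional $\Psi$, sets $C_0,C_1$, and a
rational $\varepsilon>0$. The class $Q$ of oracles $X$ such that $\Psi^X$ is $\{0,1\}$-valued and DNC is closed.
So there is a clopen $O\supseteq Q$ with $\mu(O\smallsetminus Q)<\varepsilon$. We define $g$ by the recursion
theorem. For $i\in\{0,1\}$, let $E_s^i$ be the clopen set of those $X\in O$ such that $\Psi^X(g(z))$ halts within
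$s$ steps with output $i$, for some $z\le s$ outside $C_{0,s}\cup C_{1,s}$. To compute $J(g(z))$, go through
$s=0,1,\dots$ until one of the following applies. If $z\in C_{i,s}$, output $i$. Otherwise, if
$\mu(E^i_s)\ge\varepsilon$ for some $i$, output the least such $i$.

Suppose that $\mu(E^i_s)\ge\varepsilon$ for some $s$ and $i$, and choose first $s$ and then $i$ least. Then
$J(g(z))=i$ for every $z\notin C_{0,s}\cup C_{1,s}$, so $E_s^i\subseteq O\smallsetminus Q$, a contradiction. Hence
$\mu(E^i_s)<\varepsilon$ always, and $J\circ g$ is as \eqref{eq:two} requires. If $X\in Q$ and \eqref{eq:two} fails
for $d=\Psi^X$, then $X\in E^0_s\cup E^1_s$ for all large $s$. By Fatou's lemma, such $X$ form a set of measure at
most $2\varepsilon$. Since $\varepsilon$ is arbitrary and there are countably many triples $(\Psi,C_0,C_1)$, the
complement of $\mathcal M$ is null.
\end{proof}

In particular, $V$ is never total. For $A=\varnothing$ this already gives Theorems~4.3 and~4.10 of~\cite{BRZ}.
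Moreover, if $V$ halts on all of $[a_1]$, then the choice $C_0=\varnothing$, $C_1=K$ gives a many-one reduction of
$K$ to $\dom(V)$. The programs on which $V$ diverges then form a productive set. This applies, for example, to
the state semantics of guarded affine programs, which is shown in \cite[Section~5]{BRZ} to be ssmn, branching
and discharging.

For total verifiers, a standard inseparability argument identifies the exact threshold.

\begin{proposition}[{\bf Total verifiers}]\label{pr:pa}
Let $a_0\not\sim_\pi a_1$ be joinable in an ssmn semantics. If $S\supseteq[a_1]$ and $S\cap[a_0]$ is finite, then
$S$ has PA degree. Conversely, if $\sim_\pi$ is divisible, then every oracle of PA degree computes a set
containing $[\kappa(1)]$ and disjoint from $[\kappa(0)]$.
\end{proposition}
\begin{proof}
With $t$ as in \eqref{eq:switch}, the set $t^{-1}(S\smallsetminus[a_0])$ is $S$-computable and separates
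$J^{-1}(1)$ from $J^{-1}(0)$. For the converse, separate $o^{-1}(1)$ from $o^{-1}(0)$.
\end{proof}

\section{On the Limits of the Recursion Theorem}\label{se:limits}

For c.e.\ oracles, being evadable is the same as not being DNC. It is tempting to conjecture this for all
oracles, or at least for d.c.e.\ ones in view of Theorem~\ref{th:jlss}. We show that the ADN theorem extends to
these oracles only in the trivial case where the function to be totalised has a decidable domain.

\begin{theorem}[{\bf Dichotomy}]\label{th:dichotomy}
Let $\sim$ be precomplete and divisible, and let $C$ be a c.e.\ set. The following are equivalent.
\begin{enumerate}[(1)]
\item $C$ is decidable.
\item For every non-DNC oracle $A$ and every partial $A$-computable diagonal $\delta$ for $\sim$, each partial
computable function with domain $C$ can be totalised avoiding $\delta$.
\item The same holds for every low d.c.e.\ oracle $A$.
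\end{enumerate}
In particular, some low d.c.e.\ set is neither DNC nor evadable.
\end{theorem}

The substance of the proof is the following statement, in which no semantics occurs.

\begin{proposition}\label{pr:dce}
Let $U_0,U_1$ be disjoint c.e.\ sets and let $C$ be an undecidable c.e.\ set. There are a low d.c.e.\ set $A$
and an $A$-c.e.\ set $D$ such that $D\cap U_0=\varnothing$ and every total computable $f$ with
$f(C)\subseteq U_1$ maps some $z\notin C$ into $D$.
\end{proposition}

We first describe the idea. To defeat $f$, we put $f(z)$ into $D$ in the hope that $z\notin C$. This choice is
recorded by keeping a \emph{marker} out of $A$, so it can be withdrawn by putting the marker in. A withdrawal may
destroy a computation that lowness asks us to preserve. However, if $z$ later enters $C$, then $f(z)$ must enter
$U_1$, and from then on $f(z)$ can stay in $D$ without risk. The marker can then leave $A$ again, and the lost
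computation is recovered. This second change is what a c.e.\ oracle cannot make. If instead $f(z)$ never enters
$U_1$, then $z\notin C$, and we cannot keep learning such facts forever because $C$ is undecidable.

\subsection{The Construction}

The requirements, in decreasing order of priority, are $N_0,R_0,N_1,R_1,\dots$ Requirement $N_e$ tries to make
$\Psi_e^A(e)$ halt, and $R_i$ deals with $f=\phi_i$. At each stage $s\ge1$ at most one requirement acts, and all
conditions at stage $s$ refer to the situation at its beginning. The \emph{floor} of a requirement is the last
stage at which a requirement of higher priority acted, or $0$ if there is none.

At stage $s$, a requirement $R_i$ may declare the number $s$ to be a \emph{marker}, owned by $R_i$, and give it a
\emph{label} $x_s$. A marker is \emph{live}, \emph{dormant} or \emph{sealed}. It is created live and can only move
forward in this list. A marker $\ell$ is \emph{verified} at stage $s$ if $x_\ell\in U_{1,s}$, and only verified
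markers will be sealed. Let $A_s$ be the set of markers that are dormant at the beginning of stage $s$, and put
\[
A\eqd\lim_s A_s,\qquad D\eqd\{x_\ell\mid \ell\text{ is a marker and }\ell\notin A\}.
\]
The set $A$ consists of the markers that are dormant at some stage and are never sealed, so it is d.c.e. The set
$D$ is $A$-c.e.

\begin{definition}[{\bf Options}]
An \emph{$r$-option} at stage $s$ is a set $B$ of existing markers such that:
\begin{enumerate}[(O1)]
\item $B\cap[0,r]=A_s\cap[0,r]$;
\item $B$ contains no sealed marker;
\item every marker $\ell>r$ outside $B$ is verified.
\end{enumerate}
It is \emph{$e$-halting} if $\Psi_e^B(e)$ halts within $s$ steps.\qed
\end{definition}

There are finitely many options at each stage, and they can be listed effectively.

\paragraph*{The strategy for $N_e$}
Initially $N_e$ is \emph{waiting}. Let $r$ be its floor. It \emph{requires attention} if it is waiting and there
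is an $e$-halting $r$-option. To act, it takes the first such option $B$. Each marker $\ell>r$ becomes or remains
dormant if $\ell\in B$, and becomes or remains sealed otherwise. Thus $A_{s+1}=B$. Then $N_e$ is \emph{satisfied}.

\paragraph*{The strategy for $R_i$}
This requirement keeps a \emph{witness} $z$, initially $0$, and a finite set $Z$ of \emph{rejected} witnesses,
initially empty. It owns at most one live marker, and it \emph{requires attention} in two cases.
\begin{itemize}
\item It owns no live marker, $Z\cap C_s=\varnothing$, and $\phi_i(z)$ halts within $s$ steps. To act, it creates
the marker $s$ with label $\phi_i(z)$.
\item It owns a live marker $\ell$, and one of the following holds:
\begin{enumerate}[(a)]
\item $z\in C_s$;
\item $x_\ell\in U_{0,s}$;
\item for some $e\le i$, $N_e$ is waiting and there is an $e$-halting $\ell$-option.
\end{enumerate}
To act, it \emph{drops} $\ell$: it makes $\ell$ dormant, adds $z$ to $Z$ unless (a) holds, and then increases $z$
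by one.
\end{itemize}
In both cases, all live markers owned by requirements of lower priority become dormant.

\paragraph*{Stage $s$}
Among the first $s$ requirements, the one of highest priority that requires attention acts, if there is one. All
requirements of lower priority are then \emph{reset}: each $N_e$ returns to waiting, and each $R_i$ returns to
$z=0$ and $Z=\varnothing$.

\subsection{The Verification}

\begin{lemma}\label{le:inv}
\begin{enumerate}[(1)]
\item A live marker of $R_i$ exceeds the floors of $R_i$ and of all requirements of higher priority, and is at most
the floor of each requirement of lower priority. Hence live markers increase with the index of their owner, and an
action changes only markers above the floor of the acting requirement.
\item Suppose that at stage $s$ either $N_e$ acts or $R_i$ drops a marker, and that no requirement of higher
priority acts later. Then no marker below $s$ changes state after stage $s$.
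\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities in (1) hold when the marker is created, and floors never decrease. The floors of $R_i$ and of
higher priority requirements change only when a requirement of higher priority than $R_i$ acts. After such an
action the marker is no longer live.

For (2), requirements of lower priority have floors at least $s$ from then on, and $N_e$ does not act again. Later
actions of $R_i$ change only live markers owned by $R_i$ or by requirements of lower priority, and none of these
is below $s$.
\end{proof}

\begin{lemma}\label{le:finite}
Every requirement requires attention at only finitely many stages.
\end{lemma}
\begin{proof}
We first show, by induction on priority, that each requirement acts finitely often. After its last reset, $N_e$
acts at most once. Suppose that $R_i$ acts infinitely often after its last reset. It then alternately creates and
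drops markers, once for each witness $z=0,1,2,\dots$ No rejected witness belongs to $C$, since otherwise the
condition $Z\cap C_s=\varnothing$ would eventually fail forever. A witness dropped without being rejected belongs to
$C$. So we can decide whether $z\in C$ by waiting for its marker to be dropped, a contradiction.

Finally, whenever a requirement requires attention at a large stage, either it or one of higher priority acts.
\end{proof}

The next lemma is the key step: a rejected witness whose label is later verified would let a requirement of higher
priority make progress.

\begin{lemma}\label{le:key}
Suppose that, at a stage $s$ after its last reset, $R_i$ drops a marker $\ell$ and rejects its witness. Then
$x_\ell\notin U_1$.
\end{lemma}
\begin{proof}
If (b) holds at $s$, this is clear. Otherwise (c) holds, say for $e\le i$ and the $\ell$-option $B$. Assume that
$x_\ell\in U_1$. Let $q$ be the largest live marker at stage $s$ owned by some $R_j$ with $e\le j<i$. If there is
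none, let $q$ be the floor of $N_e$. By Lemma~\ref{le:inv}(1), $q<\ell$ and no marker strictly between $q$ and
$\ell$ is live at stage $s$.

Let $s'>s$ be any stage at which $\ell$ is verified, and let
\[
B'\eqd B\cup\{\text{markers above $s$ that exist and are not sealed at stage $s'$}\}.
\]
We check that $B'$ is a $q$-option at $s'$. The action at stage $s$ creates no marker, seals none, and changes none
below $\ell$. By Lemma~\ref{le:inv}(2), no marker below $s$ changes afterwards. This gives (O1) and (O2). For (O3),
let $\ell'>q$ be a marker outside $B'$.
\begin{itemize}
\item If $\ell'<\ell$, then $\ell'\notin A_s$ by (O1) for $B$. As $\ell'$ is not live at stage $s$, it is sealed,
and hence verified.
\item If $\ell'=\ell$, it is verified by the choice of $s'$.
\item If $\ell<\ell'<s$, it is verified by (O3) for $B$.
\item If $\ell'>s$, it is sealed, and hence verified.
\end{itemize}
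Since $B'$ agrees with $B$ below $s$, it is $e$-halting. No requirement of higher priority than $R_i$ acts after
$s$. So $N_e$ is still waiting, and $q$ is still the live marker of $R_j$ or the floor of $N_e$, respectively. Hence
$R_j$ or $N_e$ requires attention at all large stages $s'$, contradicting Lemma~\ref{le:finite}.
\end{proof}

\begin{lemma}\label{le:low}
The set $A$ is low.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:finite} and the limit lemma, it suffices to show that $\Psi_e^A(e)\conv$ if and only if $N_e$ is
satisfied at all large stages. If $N_e$ acts with option $B$ at a stage $s$ after its last reset, then $A$ agrees
with $B$ below $s$ by Lemma~\ref{le:inv}(2). So $\Psi_e^A(e)\conv$.

Otherwise $N_e$ is waiting at all large stages, with a final floor $r$. Suppose that $\Psi_e^A(e)$ halts, querying
only numbers below $w$. Let $q$ be the largest marker with $r<q<w$ that stays live forever, or $q=r$ if there is
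none. Let $s$ be so large that all markers below $w$ have reached their final state, and put
\[
B\eqd A_s\cup\{\text{markers above $q$ that are live at stage $s$}\}.
\]
This is a $q$-option, because the markers above $q$ outside $B$ are sealed. It agrees with $A$ below $w$, so it is
$e$-halting for all large $s$. If $q=r$, then $N_e$ requires attention at all large stages. If $q>r$, then by
Lemma~\ref{le:inv}(1) the owner of $q$ is some $R_j$ with $j\ge e$, and $R_j$ requires attention through (c) at all
large stages. Both cases contradict Lemma~\ref{le:finite}.
\end{proof}

We can now prove the two results stated at the beginning of the section.

\begin{proof}[Proof of Proposition~\ref{pr:dce}]
We know that $A$ is low and d.c.e., and that $D$ is $A$-c.e. A marker $\ell\notin A$ is either eventually sealed or
live forever. In the first case $x_\ell\in U_1$. In the second case $x_\ell\notin U_0$, by (b) and
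Lemma~\ref{le:finite}. Hence $D\cap U_0=\varnothing$.

Let $f=\phi_i$ be total with $f(C)\subseteq U_1$. By Lemma~\ref{le:key}, each witness $z$ rejected after the last
reset of $R_i$ has $f(z)\notin U_1$, so $z\notin C$. Thus $Z\cap C=\varnothing$ from then on. It follows that $R_i$
ends up with a marker $\ell$ that stays live forever, since otherwise it would require attention at all large
stages. For the final witness $z$ we have $f(z)=x_\ell\in D$, and $z\notin C$ by (a) and Lemma~\ref{le:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
$(1\Rightarrow2)$. Let $t$ be a totaliser for the identity. As in Lemma~\ref{le:transfer}, $\delta\circ t$ is DNC, so
it is not total. Fix $x_0\notin\dom(\delta)$. Given $\psi$ with domain $C$, let $f$ agree with $\psi$ on $C$ and take
the value $x_0$ elsewhere.

$(2\Rightarrow3)$. Low sets are incomplete, so Theorem~\ref{th:jlss} applies.

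$(3\Rightarrow1)$. Suppose that $C$ is undecidable. Let $\kappa$ and $o$ witness divisibility, and apply
Proposition~\ref{pr:dce} with $U_i\eqd o^{-1}(i)$. Let $\delta$ be the constant $\kappa(0)$ with domain $D$. It is a
diagonal, since the class of $\kappa(0)$ lies in $U_0$. Let $\psi$ be the constant $\kappa(1)$ with domain $C$. Any
$f$ totalising $\psi$ maps $C$ into $U_1$, so $\delta(f(z))\conv$ for some $z\notin C$. Hence (3) fails.

This oracle $A$ is not evadable by Theorem~\ref{th:exact}, and it is not DNC by Theorem~\ref{th:jlss}.
\end{proof}

The same oracle limits Theorem~\ref{th:rice}. In a divisible semantics, let $V$ be $1$ on $D\cup U_1$, $0$ on $U_0$,
and undefined elsewhere. This is a partial $A$-computable sound verifier for $(\kappa(0),\kappa(1))$, and no $f$ as
in that theorem exists for $C_0=\varnothing$ and $C_1=C$.

\section{Discussion of Related Work}\label{se:related}

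\subsection{Relation with Abstract Semantics}

The framework and its four structural properties are those of~\cite{BRZ}. The separation form of Rice's theorem
goes back to~\cite{MS19}, and the function $t$ in \eqref{eq:switch} is essentially the switching family built in
the proof of \cite[Theorem~4.10]{BRZ}. Working with the sections of one program, as in Kleene's original
formulation of the recursion theorem, lets us treat both sets of hypotheses of~\cite{BRZ} at once.
Proposition~\ref{pr:pa} is a routine use of PA degrees. The measure argument in Theorem~\ref{th:rice} is a variant
of the majority vote method, by which Jockusch and Soare~\cite{JS72} showed that almost no oracle computes a
separator of a recursively inseparable pair of c.e.\ sets.

\subsection{Relation with the Theory of Numberings}

For fair semantics and computable oracles, Theorem~\ref{th:main} is essentially a combination of the theorems of
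Ershov and Visser. Totalisations whose remaining values are confined to a prescribed set were already considered
by Payne~\cite{Pay72}.

The closest earlier result is Terwijn's theorem~\cite{Ter18}. By Theorem~\ref{th:exact}, it is equivalent to
Theorem~\ref{th:ce}, so Corollary~\ref{co:bt} also follows from it through the implication $(4\Rightarrow3)$. What is
new in that corollary is the transfer to arbitrary precomplete numberings. The translations used for it are in the
spirit of the equivalence between fixed point free and DNC functions in~\cite{JLSS}. Our short proof of
Theorem~\ref{th:ce} keeps Terwijn's idea of suspending the totalisation while an oracle computation looks correct,
but applies it to each argument separately, using the standard hat trick~\cite{Soa87}. The choice of $m$ in that
proof is not effective. This agrees with~\cite{Ter20}, where it is shown that $f$ cannot be found uniformly from
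indices for $A$ and $\delta$.

Restoring a computation by extracting a number is the usual device in d.c.e.\ constructions. To our knowledge, it
was not known that the ADN theorem can fail relative to a non-DNC oracle.

\section{Conclusion and Future Work}\label{se:conclusions}

The strong smn property alone supports a recursion theorem that combines the strengthenings of Visser and
Arslanov, and the oracles for which it holds in general can be read off the concrete semantics. They include all
incomplete c.e.\ sets, but not all low d.c.e.\ sets, so they form a proper subclass of the non-DNC oracles.

Evadability is an exact criterion, but we have not matched it with a previously studied degree-theoretic notion.
Nor have we determined the exact class of oracles for Theorem~\ref{th:rice}. That class is strictly larger, since
almost every oracle is DNC and hence not evadable. The problem raised in~\cite{BRZ} of finding a Rice--Shapiro
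theorem for abstract semantics is not addressed here.

\end{document}
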